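\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem*{mink}{Minkowski's second theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[The Betke--Henk--Wills conjecture for polynomially small minima]
{The discrete analogue of Minkowski's second theorem\\ for polynomially small successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the successive minima $\lambda_1\le\cdots\le\lambda_d$ of a convex body $K$ with respect to a lattice $\Lambda<\R^d$ are at most $(1000d)^{-100}$, then $K$ contains at most $\prod_i\lfloor2/\lambda_i+1\rfloor$ lattice points. This proves a conjecture of Betke, Henk and Wills (1993), with no error term and no symmetry assumption, beyond a threshold that is polynomial in the dimension. We deduce it from Malikiosis's discrete monotonicity property, which we establish in every rank for all moduli above a polynomial threshold. For that property a polynomial threshold is necessary.
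\end{abstract}

\maketitle

\section{Introduction}

Minkowski's second theorem says that a convex body has no more volume than a box with the same successive minima. Betke, Henk and Wills conjectured in 1993 that it has no more lattice points than that box either. The conjecture is open in every dimension greater than $3$. In this paper we prove it in all dimensions for bodies whose successive minima are polynomially small in the dimension.

By a \emph{convex body} we mean a compact convex subset of $\R^d$ with non-empty interior. The \emph{successive minima} of a convex body $K$ with respect to a lattice $\Lambda<\R^d$ are the numbers
\[
\lambda_i=\min\bigl\{\lambda>0:\dim\Span_\R\bigl(\tfrac\lambda2(K-K)\cap\Lambda\bigr)\ge i\bigr\}\qquad(1\le i\le d).
\]
In this notation the classical theorem and its conjectured analogue read as follows.

\begin{mink}
Every convex body $K\subseteq\R^d$ and lattice $\Lambda<\R^d$ satisfy
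\[
\frac{\vol(K)}{\det\Lambda}\le\prod_{i=1}^d\frac2{\lambda_i}.
\]
\end{mink}

\begin{conjecture}[Betke, Henk and Wills; Malikiosis]\label{conj}
Every convex body $K\subseteq\R^d$ and lattice $\Lambda<\R^d$ satisfy
\[
\#(K\cap\Lambda)\le\prod_{i=1}^d\left\lfloor\frac2{\lambda_i}+1\right\rfloor.
\]
\end{conjecture}

The case $K=-K$ is \cite[Conjecture 2.1]{bhw}, and the general case was proposed in \cite{malikiosis}. Boxes with a vertex at the origin and edges along a basis of $\Lambda$ attain the bound, whatever the values of the $\lambda_i$.

Conjecture~\ref{conj} is known for $d\le3$ \cite{bhw,malikiosis} and for ellipsoids \cite{ellipsoids}. An argument of Henk \cite{henk} gives it whenever each factor on the right divides the preceding one. Otherwise, work in general dimension has produced weaker inequalities. Henk \cite{henk} and Malikiosis \cite{malikiosis} obtained the conjectured bound up to factors exponential in $d$. Freyer and Lucas \cite{freyer-lucas} obtained the bound $\prod_i(2/\lambda_i+d)$. Tointon \cite{tointon} showed that
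\begin{equation}\label{eq:tointon}
\#(K\cap\Lambda)\le\left(1+\frac{\lambda_d}2\right)^d\prod_{i=1}^d\frac2{\lambda_i}
\end{equation}
when $\lambda_d\le2$, and Wang and Xue \cite{wang-xue} recently showed that
\begin{equation}\label{eq:wx}
\#(K\cap\Lambda)\le\prod_{i=1}^d\left(\frac2{\lambda_i}+i\right).
\end{equation}
Both \eqref{eq:tointon} and \eqref{eq:wx} confirm the conjecture to leading order as $\lambda_d\to0$, but neither sees the integer parts. Our main result is that the conjecture becomes exactly true at a polynomial threshold.

\begin{theorem}\label{thm:main}
Suppose $K\subseteq\R^d$ is a convex body whose successive minima with respect to a lattice $\Lambda<\R^d$ satisfy $\lambda_d\le(1000d)^{-100}$. Then
\[
\#(K\cap\Lambda)\le\prod_{i=1}^d\left\lfloor\frac2{\lambda_i}+1\right\rfloor.
\]
\end{theorem}

Nothing is assumed about the shape of $K$ or the ratios of the $\lambda_i$, and we have not tried to optimise the constants. Theorem~\ref{thm:main} is the case $n_i=\lfloor2/\lambda_i+1\rfloor$ of the following statement, which also allows some of the minima to be large.

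\begin{theorem}\label{thm:general}
Suppose $K\subseteq\R^d$ is a convex body with successive minima $\lambda_1\le\cdots\le\lambda_d$ with respect to a lattice $\Lambda<\R^d$. Let $n_1\ge\cdots\ge n_d$ be integers with $n_i>2/\lambda_i$, and suppose for each $i<d$ that either $n_{i+1}$ divides $n_i$ or $n_{i+1}\ge(1000i)^{100}$. Then $\#(K\cap\Lambda)\le n_1\cdots n_d$.
\end{theorem}

We follow a route proposed by Malikiosis. For $K\subseteq\R^k$ and a positive integer $r$, let $N_r(K)$ be the number of cosets of $r\Z^k$ in $\Z^k$ that meet $K$. Malikiosis \cite[Theorem 4.2.1]{malikiosis} observed that Conjecture~\ref{conj} would follow if $N_r(K)/r^k$ were non-increasing in $r$ for all convex $K$, and called this the \emph{discrete monotonicity property}. It is easy for $k=1$, and Xue \cite{xue} recently proved it for $k=2$. We prove it in every rank for polynomially large moduli.

\begin{theorem}\label{thm:mono}
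Suppose $K\subseteq\R^k$ is compact and convex, and $r\ge(1000k)^{100}$ is an integer. Then
\[
\frac{N_{r+1}(K)}{(r+1)^k}\le\frac{N_r(K)}{r^k}.
\]
\end{theorem}

The threshold here has to grow polynomially: Remark~\ref{rem:sharp} gives a polytope for which the inequality fails whenever $r\ge2$ and $r+1<k/\log(k+1)$. That polytope does not contradict Conjecture~\ref{conj}, which we leave open for larger minima. It does show that discrete monotonicity cannot settle the remaining cases.

To prove Theorem~\ref{thm:mono} we study, as Xue does, the difference $N_{r+1}-N_r$. This difference increases with $K$, so it can be compared with volumes. The comparison shows that a counterexample must narrowly miss many classes modulo $r$, and that these lie in gaps of very small volume between the translates of $K$. Narrow gaps ought to widen substantially when $r$ is replaced by $r+1$. The difficulty is that a missed lattice point can be arbitrarily close to $K$, so that no single scale detects the widening. The main step is a counting inequality that telescopes over all scales.

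\section{Proof of the theorems}

Until the end of the proof of Theorem~\ref{thm:mono}, we fix positive integers $k$ and $r$, and write $q=r+1$. So that we can move the origin freely, we work with an arbitrary translate $L$ of $\Z^k$. A \emph{$t$-class} is a coset of $t\Z^k$ contained in $L$, and $N_t(K)$ is the number of $t$-classes meeting $K$. If $K$ is a convex body with $0$ in its interior, we set
\[
\|x\|_K=\min\{s\ge0:x\in sK\},\qquad \rho_K(x)=\min_{v\in\Z^k}\|x-rv\|_K-1.
\]
The gauge $\|\cdot\|_K$ need not be even. We have $\rho_K(x+y)\le\rho_K(x)+\|y\|_K$, and an $r$-class $x$ misses $K$ precisely when $\rho_K(x)>0$. We write $\vol_r(E)$ for the volume of the image of a set $E$ in $\R^k/r\Z^k$.

The two moduli are linked by the following observation.

\begin{lemma}\label{lem:first}
Suppose $B\subseteq\R^k$ is compact and convex, and $g:B\to\R$ is convex. Order $B\cap L$ by increasing values of $g$, breaking ties lexicographically. If $z\in B\cap L$ is the first point of its $r$-class, then it is the first point of its $q$-class.
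\end{lemma}

\begin{proof}
Suppose that $z-qv\in B$ precedes $z$, where $v\in\Z^k$. The point $z-rv$ lies strictly between these two points. If $g(z-qv)<g(z)$ then $g(z-rv)<g(z)$. Otherwise $v$ is lexicographically positive and $g(z-rv)\le g(z)$. Either way $z-rv$ precedes $z$.
\end{proof}

Taking $g$ to be the Euclidean distance to a convex subset of $B$ gives the following.

\begin{corollary}\label{cor:excess}
Suppose $A\subseteq B$ are non-empty compact convex sets. Then the $r$-classes that meet $B$ but not $A$ have representatives in $B$ lying in distinct $q$-classes, none of which meets $A$. In particular, $N_q(A)-N_r(A)\le N_q(B)-N_r(B)$.
\end{corollary}

We also need a standard fact about volumes of neighbourhoods, of a kind that goes back to Kneser \cite{kneser}.

\begin{lemma}\label{lem:volume}
Suppose $P\subseteq\R^k$ is finite and $B$ is a convex body with $0$ in its interior. Then $s^{-k}\vol_r(P+sB)$ is a non-increasing function of $s>0$.
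\end{lemma}

\begin{proof}
We may assume that $P$ is non-empty and that its points are distinct modulo $r\Z^k$. Assign each $x\in\R^k$ to the lexicographically first $p\in P+r\Z^k$ minimising $\|x-p\|_B$, and let $p+\Omega_p$ be the set of points assigned to $p$. By the triangle inequality, $\Omega_p$ is star-shaped about $0$. The quantity in question is $\sum_{p\in P}\vol(s^{-1}\Omega_p\cap B)$, and each term is non-increasing.
\end{proof}

The next lemma concerns a point that cannot move away from $K+r\Z^k$ at nearly full speed. It says that such a point has representatives close to $K$ that surround an interior point of $K$. We use Kakutani's theorem \cite{kakutani}: if $\Gamma$ assigns to each point of a non-empty compact convex subset of $\R^k$ a non-empty convex subset of that set, and $\Gamma$ has closed graph, then $y\in\Gamma(y)$ for some $y$.

\begin{lemma}\label{lem:centre}
Suppose $K\subseteq\R^k$ is a convex body with $0$ in its interior, $0<h\le\frac1{4k}$, and $x\in\R^k$ satisfies
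\begin{equation}\label{eq:enclosed}
\rho_K(x+hw)\le\left(1-\tfrac1{8k}\right)h\qquad\text{for all }w\in K.
\end{equation}
Then there exist $z_1,\ldots,z_m\in x+r\Z^k$, with $m\le2k$, whose mean $o=\frac1m\sum_iz_i$ satisfies
\[
\frac h{64k^2}K\subseteq K-o\qquad\text{and}\qquad\|z_i-o\|_{K-o}\le1+4kh\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Write $\beta=1+h-\frac h{8k}$ and $\pi(y)=y/\max\{1,\|y\|_K\}$. For $y\in\R^k$, let $Z(y)$ be the set of $z\in x+r\Z^k$ with $z+h\pi(y)\in\beta K$. By \eqref{eq:enclosed} this set is non-empty. The union of all the $Z(y)$ is finite, and $Z(y')\subseteq Z(y)$ when $y'$ is close enough to $y$. Kakutani's theorem, applied on the convex hull of that union, therefore gives a point $y$ in the convex hull of $Z(y)$.

This point satisfies $\|y+h\pi(y)\|_K\le\beta<1+h$. Hence $\pi(y)=y$ and $\|y\|_K\le\beta/(1+h)\le1-\frac h{16k}$. Setting $K'=K-y$, we conclude that $\frac h{16k}K\subseteq K'$. Moreover, each $z\in Z(y)$ satisfies $z+hy\in(1+h)K$, which is to say that $z-y\in(1+h)K'$.

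By Carath\'eodory's theorem, $y$ is a convex combination $\sum_{i=1}^mt_iz_i$ of $m\le k+1\le2k$ points of $Z(y)$. Their mean $o$ satisfies
\[
o-y=\frac1m\sum_{i=1}^m(1-t_i)(z_i-y)\in\left(1-\tfrac1m\right)(1+h)K'\subseteq\left(1-\tfrac1{4k}\right)K'.
\]
Thus $K-o\supseteq\frac1{4k}K'\supseteq\frac h{64k^2}K$, and $z_i\in K+hK'\subseteq K+4kh(K-o)$.
\end{proof}

We come now to the main lemma. Take a cluster of missed $r$-classes whose representatives surround the origin, and suppose that hardly more classes are missed modulo $q$. The lemma says that most classes of the cluster then have distances from $K$ lying outside a specified union of intervals, one for each power of $q$.

\begin{lemma}\label{lem:main}
Suppose $K\subseteq\R^k$ is a convex body with $0$ in its interior, that $0<\eta\le\theta\le1$, and that $21k/r\le\omega\le\frac14$. Let $X$ be a set of $r$-classes and $Y$ a set of $q$-classes, all of which miss $K$. Assume the following.
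\begin{enumerate}
\item[(i)] If $z\in(1+8k\theta)K\cap L$ has its $r$-class in $X$, and its $q$-class misses $K$, then its $q$-class is in $Y$.
\item[(ii)] There are $p_1,\ldots,p_m\in(1+\eta)K$, with $1\le m\le2k$ and $\sum_ip_i=0$, such that every class in $X$ meets $p_i+\eta K$ for every $i$.
\end{enumerate}
Write $\theta_j=\theta q^{-j}$, and let $X_j$ be the set of $x\in X$ with $21k\theta_j/r<\rho_K(x)\le\omega\theta_j$. Then
\[
\sum_{j\ge0}\#X_j\le\frac{4\eta}\theta\,\#X+16\omega r\,(\#Y-\#X).
\]
\end{lemma}

\begin{proof}
We drop the subscript $K$ and write $u_j=\theta_j/r$. All sums over $x$ range over $X$. Since $\sum_ip_i=0$, any sum of distinct terms $p_i$ lies in $4kK$, and so does its negative.

\medskip\noindent\emph{Step 1: the error terms.}
For a compact convex set $A$ with $K\subseteq A\subseteq(1+8k\theta)K$, let $X(A)$ and $Y(A)$ be the numbers of classes in $X$ and $Y$ that meet $A$, and set $e(A)=Y(A)-X(A)$. By (i) and Corollary~\ref{cor:excess}, $e$ is monotone under inclusion. Set $f(\sigma)=e((1+\sigma)K)$ for $0\le\sigma\le8k\theta$. By (ii) every class in $X$ meets $(1+2\eta)K$, so $0\le f\le\#Y-\#X$. Define
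\[
G_j=\frac1{u_j}\int_0^{2\omega\theta_j}\bigl(f(8k\theta_j)-f(\sigma)\bigr)\,d\sigma
=r\int_0^{2\omega}\bigl(f(8k\theta_j)-f(s\theta_j)\bigr)\,ds.
\]
For fixed $s$, the integer $N=\lceil\log_q(8k/s)\rceil$ satisfies $s\theta_j\ge8k\theta_{j+N}$. The sum over $j$ of the last integrand is therefore at most $N(\#Y-\#X)$. Since
\[
\int_0^{2\omega}\left(1+\log_q\frac{8k}s\right)ds=2\omega\left(1+\frac{1+\log(4k/\omega)}{\log q}\right)\le4\omega,
\]
we obtain
\begin{equation}\label{eq:G}
\sum_{j\ge0}G_j\le4\omega r\,(\#Y-\#X).
\end{equation}

\medskip\noindent\emph{Step 2: a counting inequality.}
Fix $i$ and $j$. Let $\xi=\theta_jp_i$, let $\zeta\in\theta_jK$, and set
\[
b(x)=\frac qr\,\rho\!\left(x-\frac{r\zeta+\xi}q\right)-\frac1r\,\rho(x-\xi).
\]
Suppose $\|{-\zeta}\|\le\sigma_0\le\sigma_1\le2\omega\theta_j$, and let $\psi(t)$ be the point of $[\sigma_0,\sigma_1]$ nearest to $t$. We claim that
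\begin{equation}\label{eq:flux}
\sum_x\psi(b(x))\le\sum_x\psi(\rho(x-\zeta))+u_jG_j.
\end{equation}

Given $\sigma\in[\sigma_0,\sigma_1]$, the sets $A=(1+\sigma)K+\zeta$ and $B=(1+6k\theta_j)K+\xi$ satisfy
\[
K\subseteq(1+\sigma-\|{-\zeta}\|)K\subseteq A\subseteq B\subseteq(1+8k\theta_j)K.
\]
Apply Lemma~\ref{lem:first} to $B$ with $g(z)=\|z-\xi\|$. For each $x\in X$ meeting $B$ this gives a representative $z\in B$ with $\|z-\xi\|=1+\rho(x-\xi)$, and these representatives lie in distinct $q$-classes. By (i), at most $Y(B)-Y(A)$ of those $q$-classes miss $A$. Hence at least $X(A)-(e(B)-e(A))$ of them meet $A$.

If $z-qv\in A$ with $v\in\Z^k$, then the identity
\[
q\left(z-rv-\frac{r\zeta+\xi}q\right)=r(z-qv-\zeta)+(z-\xi)
\]
and the triangle inequality give $b(x)\le\sigma$. We have therefore shown that
\[
\#\{x:b(x)\le\sigma\}\ge\#\{x:\rho(x-\zeta)\le\sigma\}-\bigl(f(8k\theta_j)-f(\sigma-\|{-\zeta}\|)\bigr).
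\]
The set of $\sigma\in[\sigma_0,\sigma_1]$ with $t\le\sigma$ has length $\sigma_1-\psi(t)$, so integrating over $\sigma$ proves \eqref{eq:flux}.

\medskip\noindent\emph{Step 3: from one scale to the next.}
Define
\[
\delta_{i,j}(x)=1+\eta+\frac{\rho(x-\theta_jp_i)-\rho(x)}{\theta_j}.
\]
The triangle inequality gives $0\le\delta_{i,j}\le6k$. For $x\in X$ we have $\rho(x)>0$, while (ii) gives $\rho(x-\theta p_i)\le(1-\theta)(1+\eta)+\eta-1$. Hence $\delta_{i,0}(x)\le2\eta/\theta$. Set
\[
T_{i,j}=\sum_{\rho(x)\le\theta_j}\delta_{i,j}(x),\qquad U_{i,j}=\sum_{13ku_j<\rho(x)\le\theta_j}\delta_{i,j}(x).
\]

Apply \eqref{eq:flux} with $\zeta=0$ and $[\sigma_0,\sigma_1]=[0,7ku_j]$. As $\xi/q=\theta_{j+1}p_i$, we have
\[
b(x)=\rho(x)+u_j\bigl(\delta_{i,j+1}(x)-\delta_{i,j}(x)\bigr).
\]
If $\rho(x)\le\theta_{j+1}$ then $\rho(x)$ and $b(x)$ are at most $7ku_j$, so $\psi(b(x))-\psi(\rho(x))\ge b(x)-\rho(x)$. If $\rho(x)>13ku_j$ then $\psi(b(x))=\psi(\rho(x))$. For all other $x$ we use $\psi(b(x))-\psi(\rho(x))\ge-u_j\delta_{i,j}(x)$, which holds because $\psi$ is non-decreasing and $1$-Lipschitz. Thus \eqref{eq:flux} gives
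\[
T_{i,j+1}\le T_{i,j}-U_{i,j}+G_j.
\]
All the $T_{i,j}$ are non-negative, so summing over $j$ yields
\begin{equation}\label{eq:telescope}
\sum_{j\ge0}U_{i,j}\le\frac{2\eta}\theta\,\#X+\sum_{j\ge0}G_j.
\end{equation}

\medskip\noindent\emph{Step 4: within one scale.}
Fix $j$, read the index $i$ modulo $m$, and set
\[
\zeta_i=\frac{\theta_j}q\sum_{l\ge1}\left(\frac rq\right)^{l-1}p_{i-l},
\]
so that $q\zeta_{i+1}=r\zeta_i+\theta_jp_i$. Summation by parts expresses the infinite sum as a convex combination of the vectors $p_{i-1}+\cdots+p_{i-l}$, each of which equals a sum of distinct terms $p_{i'}$. Hence $\|{\pm\zeta_i}\|\le4ku_j$, and $a_i(x)=\rho(x-\zeta_i)$ differs from $\rho(x)$ by at most $4ku_j$.

Apply \eqref{eq:flux} with $\zeta=\zeta_i$ and $[\sigma_0,\sigma_1]=[17ku_j,2\omega\theta_j]$. The function $b$ is now
\[
b_i(x)=a_{i+1}(x)+\frac{a_{i+1}(x)-\rho(x-\theta_jp_i)}r\ge a_{i+1}(x)+u_j\bigl(\tfrac12-\delta_{i,j}(x)\bigr).
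\]
Adding the $m$ resulting inequalities and shifting the index cyclically, we find that
\begin{equation}\label{eq:cycle}
\sum_{i=1}^m\sum_x\bigl(\psi(b_i(x))-\psi(a_{i+1}(x))\bigr)\le mu_jG_j.
\end{equation}
Every summand is at least $-u_j\delta_{i,j}(x)$, and in three cases we can say more.
\begin{itemize}
\item If $\rho(x)\le13ku_j$ then $a_{i+1}(x)\le\sigma_0$, so the summand is non-negative.
\item If $\rho(x)>\theta_j$ then $a_{i+1}(x)$ and $b_i(x)$ both exceed $\theta_j-10ku_j\ge\sigma_1$, so the summand is zero.
\item If $x\in X_j$ then $\sigma_0\le a_{i+1}(x)\le\sigma_1-u_j/2$, so the summand is at least $u_j(\frac12-\delta_{i,j}(x))$.
\end{itemize}
Thus \eqref{eq:cycle} gives $\frac12\#X_j\le\frac1m\sum_iU_{i,j}+G_j$. The lemma follows on summing over $j$ and using \eqref{eq:telescope} and \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We use induction on $k$, the case $k=0$ being trivial. We may assume that $K$ is non-empty. Let $U$ be the span of $(K-K)\cap r\Z^k$. Points of $K\cap\Z^k$ in different cosets of $U$ lie in different $r$-classes, so $N_r(K)$ is the sum of the values of $N_r$ on the slices of $K$ by these cosets, while $N_q(K)$ is at most the corresponding sum. If $U\ne\R^k$, the theorem therefore follows by applying the induction hypothesis to each slice.

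We may thus assume that there are linearly independent $v_1,\ldots,v_k\in\Z^k$ with $rv_i\in K-K$. Let $\Pi=\sum_i[-\frac12,\frac12]v_i$. Averaging $k$ segments of $K$ shows that $\frac rk\Pi\subseteq K-c'$ for some $c'\in K$. The centroid $c$ of $K$ satisfies $c-K\subseteq k(K-c)$, by a classical inequality of Minkowski and Radon, and hence $K-K\subseteq(k+1)(K-c)$. Move the origin to $\frac12(c+c')$, so that $\Z^k$ becomes a translate $L$. With $\mu=2k/r$, we then have
\[
\Pi\subseteq\mu K,\qquad K-K\subseteq4kK.
\]
Since $\Pi+\Z^k=\R^k$, there is a measurable fundamental domain $Q$ for $\Z^k$ with $\pm Q\subseteq\mu K$. We abbreviate $\rho_K$ to $\rho$. The cells $x+Q$, as $x$ ranges over the $r$-classes, have volume $1$ and partition $\R^k/r\Z^k$, and on $x+Q$ the function $\rho$ stays within $\mu$ of $\rho(x)$.

Write $M=1000k$, $\kappa=(q/r)^k-1\le2k/r$ and $E=N_q-N_r$. Suppose that the theorem fails for $K$, which means that
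\begin{equation}\label{eq:fail}
E(K)>\kappa N_r(K).
\end{equation}
Let $K^*=(1+\frac1M)K$. Let $X^*$ and $Y^*$ be the sets of $r$-classes and $q$-classes, respectively, that meet $K^*$ but not $K$. Let $S\subseteq X^*$ be the set of $r$-classes with $0<\rho(x)\le2\mu$.

\medskip\noindent\emph{Step 1: comparison with volume.}
Write $F(s)=\vol_r(sK)$. For $s>\mu$ and $a\in Q$ we have $(s-\mu)K\subseteq sK-a$, so Corollary~\ref{cor:excess} gives
\begin{equation}\label{eq:average}
E((s-\mu)K)\le\int_QE(sK-a)\,da=(1+\kappa)F(rs/q)-F(s).
\end{equation}
Let $s_j=(1+\mu)(q/r)^j$ and $n=\lceil r/M\rceil$, so that $s_n\ge1+\mu+\frac1M$ and $n\kappa\le\frac1{250}$. Set
\[
V=F(s_n)-F(s_0),\qquad W=\kappa F(s_n)-E(K).
\]
Taking $s=s_{j+1}$ in \eqref{eq:average} gives $F(s_{j+1})-F(s_j)\le\kappa F(s_j)-E(K)\le W$ for $0\le j<n$, and so $V\le nW$. Taking $s=s_{n+1}$ gives $0\le E(K^*)-E(K)\le W$.

On the other hand, counting cells shows that $F(s_0)\le N_r(K)+\#S$. By \eqref{eq:fail}, therefore, $W<\kappa(\#S+V)\le\kappa\#S+W/250$. Hence $S$ is non-empty and $W\le2\kappa\#S$. Since $\#Y^*-\#X^*=E(K^*)-E(K)$, we deduce that
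\begin{equation}\label{eq:small}
V\le\frac{\#S}{100},\qquad\#Y^*\le\left(1+\frac{4k}r\right)\#X^*.
\end{equation}
The region $\mathcal R=\{y\in\R^k/r\Z^k:\mu<\rho(y)\le\mu+\frac1M\}$ has volume at most $V$. It contains the cell of every class in $X^*\setminus S$, so
\begin{equation}\label{eq:Xstar}
\#X^*\le\tfrac{101}{100}\#S.
\end{equation}

\medskip\noindent\emph{Step 2: choice of a scale.}
Call $x\in S$ \emph{$h$-regular} if there is no integer $j$ with
\begin{equation}\label{eq:window}
M^{-4}h^4<q^j\rho(x)\le M^3h.
\end{equation}
For $h=M^{-4}$ and $h=M^{-23}$, the intervals in \eqref{eq:window} are $(M^{-20},M^{-1}]$ and $(M^{-96},M^{-20}]$. As $q>M^{95}$, every $x\in S$ is $h$-regular for at least one of these two values. Fix one of them for which at least half of $S$ is $h$-regular. Note that $\mu\le\frac h{8k}$.

Next we show that few classes of $S$ fail \eqref{eq:enclosed}. For each class that fails it, choose a representative $x$ and a point $x'=x+hw$, with $w\in K$, such that $\rho(x')>(1-\frac1{8k})h$. Let $P$ be the set of these points $x'$. Each $y\in x'-(1-\frac1{4k})hK$ satisfies $\rho(y)>\frac h{8k}\ge\mu$. It also lies in $x+h(K-K)$, so that $\rho(y)\le2\mu+4kh\le\frac1M$. Thus $P-(1-\frac1{4k})hK$ projects into $\mathcal R$. Since $x+Q\subseteq x'-(1+\frac1{8k})hK$, Lemma~\ref{lem:volume} shows that the number of classes of $S$ failing \eqref{eq:enclosed} is at most
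\[
\vol_r\bigl(P-(1+\tfrac1{8k})hK\bigr)\le\left(\frac{1+\frac1{8k}}{1-\frac1{4k}}\right)^kV\le2V\le\frac{\#S}{50}.
\]
The set $S'$ of $h$-regular classes of $S$ that satisfy \eqref{eq:enclosed} therefore has size
\begin{equation}\label{eq:lower}
\#S'\ge\tfrac{12}{25}\#S.
\end{equation}

\medskip\noindent\emph{Step 3: localisation.}
Set
\[
\eta=4kh,\qquad\theta=Mh,\qquad\ell=h^2/M^2,\qquad\omega=h^2/M^3.
\]
Then $\eta\le\theta\le1$ and $21k/r\le M^{-49}\le\omega\le\frac14$. For $p\in\R^k/r\Z^k$, define
\begin{align*}
X^p&=\{x\in X^*:p-x\in\ell K+r\Z^k\},\\
Y^p&=\{y\in Y^*:p-\tfrac rqy\in(\ell+\tfrac2r)K+r\Z^k\}.
\end{align*}
Suppose that $z\in K^*\cap L$ has its $r$-class in $X^p$ and that its $q$-class misses $K$. Since $p-\frac rqz=p-z+z/q$ and $z/q\in\frac2rK$, that $q$-class lies in $Y^p$. In particular, $\#Y^p\ge\#X^p$ by Corollary~\ref{cor:excess}. We claim that
\begin{equation}\label{eq:local}
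\#(S'\cap X^p)\le\frac{4\eta}\theta\,\#X^p+16\omega r\,(\#Y^p-\#X^p).
\end{equation}

This is clear if $S'\cap X^p$ is empty. Otherwise, apply Lemma~\ref{lem:centre} to one of its members to obtain points $z_1,\ldots,z_m$ with mean $o$. Then
\begin{equation}\label{eq:gauges}
\frac h{64k^2}K\subseteq K-o\subseteq4kK.
\end{equation}
We apply Lemma~\ref{lem:main} to $K$, $X^p$ and $Y^p$, all translated by $-o$, with $p_i=z_i-o$. Hypothesis (i) holds by the previous paragraph, because $h\le M^{-4}$ implies that
\[
K+8k\theta(K-o)\subseteq(1+32k^2Mh)K\subseteq K^*.
\]
Hypothesis (ii) holds because every class in $X^p$ meets $z_i+\ell(K-K)$, and
\[
\ell(K-K)\subseteq\frac{256k^3\ell}h(K-o)\subseteq\eta(K-o).
\]

It remains to check that Lemma~\ref{lem:main} counts every $x\in S'\cap X^p$. Write $\rho'=\rho_{K-o}(x-o)>0$. This is the least $t$ for which $x$ meets $K+t(K-o)$, so \eqref{eq:gauges} gives $hM^{-2}\rho'\le\rho(x)\le4k\rho'$. If $x$ is not counted, then either $\rho'>\omega\theta$, or there is some $j\ge1$ with
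\[
\omega\theta q^{-j}<\rho'\le21k\theta q^{1-j}/r\le42k\theta q^{-j}.
\]
In the first case $\rho(x)>M^{-4}h^4\ge M^{-96}>2\mu$, contrary to $x\in S$. In the second case \eqref{eq:window} holds, contrary to $h$-regularity. This proves \eqref{eq:local}.

Finally, integrate \eqref{eq:local} over $p$ and divide by $F(\ell)$, to obtain
\[
\#S'\le\frac{4\eta}\theta\,\#X^*+16\omega r\left(\frac{F(\ell+2/r)}{F(\ell)}\,\#Y^*-\#X^*\right).
\]
By Lemma~\ref{lem:volume} and \eqref{eq:small}, and since $r\ell\ge M^{52}$,
\[
\frac{F(\ell+2/r)}{F(\ell)}\,\#Y^*\le\left(1+\frac2{r\ell}\right)^k\left(1+\frac{4k}r\right)\#X^*\le\left(1+\frac{6k}{r\ell}\right)\#X^*.
\]
Together with \eqref{eq:Xstar}, this gives
\[
\#S'\le\left(\frac{16k}M+\frac{96k}M\right)\#X^*\le\frac{\#S}8.
\]
As $S$ is non-empty, this contradicts \eqref{eq:lower}.
\end{proof}

The passage from monotonicity to successive minima is due to Malikiosis \cite{malikiosis}. It is short, so we include it.

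\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
It suffices to prove Theorem~\ref{thm:general}. Take linearly independent $v_1,\ldots,v_d\in\Lambda$ with $v_i\in\frac{\lambda_i}2(K-K)$, and let $\Lambda_i=\Lambda\cap\Span_\R(v_1,\ldots,v_i)$ for $0\le i\le d$. If $\lambda<\lambda_i$, then every lattice vector in $\frac\lambda2(K-K)$ belongs to $\Lambda_{i-1}$.

Let $D_i(t)$ be the number of cosets of $t\Lambda_i$ in $\Lambda$ that meet $K$. If two points of $K$ differ by $n_iv$ with $v\in\Lambda$, then $v\in\Lambda_{i-1}$, because $2/n_i<\lambda_i$. Hence
\[
D_{i-1}(n_i)=D_i(n_i).
\]
After identifying $\Lambda_i$ with $\Z^i$, the number $D_i(t)$ is the sum of the values of $N_t$ on the slices of $K$ by the affine spans of the cosets of $\Lambda_i$ in $\Lambda$. For $1\le i<d$ it follows that
\[
D_i(n_i)\le\left(\frac{n_i}{n_{i+1}}\right)^iD_i(n_{i+1}).
\]
Indeed, this is trivial if $n_{i+1}$ divides $n_i$, and otherwise we apply Theorem~\ref{thm:mono} to each slice with $r=n_{i+1},\ldots,n_i-1$. Since $D_0(n_1)=\#(K\cap\Lambda)$ and $D_d(n_d)\le n_d^d$, we conclude that
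\[
\#(K\cap\Lambda)\le n_d^d\prod_{i=1}^{d-1}\left(\frac{n_i}{n_{i+1}}\right)^i=n_1\cdots n_d.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The exponent $100$ in Theorem~\ref{thm:mono} cannot be replaced by anything less than $1$. To see this, let $r\ge2$ and $q=r+1$, and let $L=\{x\in\Z^{k+1}:\sum_ix_i=r\}$, a translate of a lattice of rank $k$. Read coordinates cyclically. Let $P$ be the set of $x\in L$ such that for every $i$ either $x_i<r$, or $x_i=r$ and $(x_{i+1},\ldots,x_{i+k})$ is lexicographically negative. These conditions are convex, so the convex hull $K$ of the finite set $P$ satisfies $K\cap L=P$.

Suppose a point of $P$ has all its entries divisible by $r$. Each positive entry then equals $r$, and the next non-zero entry is at most $-r$. The sum of the entries is thus at most $0$, which is impossible. Hence $N_r(K)\le r^k-1$.

The $q$-classes correspond to the vectors $y\in\{-1,0,\ldots,r-1\}^{k+1}$ whose sum is congruent to $r$ modulo $q$. If the sum is at least $r$, then subtracting a multiple of $q$ from one entry gives a point of $P$. Otherwise, ignore the zero entries and split each maximal run of entries $-1$ into consecutive pairs, with at most one entry left over. Changing the first entry of a pair to $r$ adds $q$ to the sum and gives that pair a positive total. If we change every pair, then the sum becomes non-negative, and hence at least $r$, unless $y$ has just one non-zero entry: a leftover $-1$ is offset by the positive entry following its run or, if $y$ has no positive entry, by a pair. Changing the right number of pairs therefore gives a point of $P$. Hence $N_q(K)\ge q^k-(k+1)$.

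It follows that $N_q(K)/q^k>N_r(K)/r^k$ whenever $(1+1/r)^k>k+1$, and in particular whenever $r+1<k/\log(k+1)$.
\end{remark}

\end{document}
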